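# Strange attractors induced by arbitrarily weak frustration in a non-monotonic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the order-parameter equations of the non-monotonic sequential associative memory model are chaotic, a property so far inferred from numerical iteration. At zero temperature and every loading rate $0<\alpha\le0.075$, the non-retrieval state is chaotic for a set of values of the non-monotonicity $\theta$ of positive measure. Our main result concerns retrieval. For every sufficiently small $\alpha>0$, and a positive-measure set of $\theta$ near $1+0.58\sqrt\alpha$, there is a strange attractor on which the overlap stays positive and returns to $1-O(\sqrt\alpha)$ at every third step. Such attractors also exist at low temperature. We further give a criterion for chaos with general transfer functions, and show that frustration is no longer necessary for chaos at small positive temperatures.

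---

A system with many degrees of freedom can be chaotic at the macroscopic level for different reasons. In globally coupled maps the elements are already chaotic [1]. In neural networks the elements are simple, and the chaos has to come from their interaction [2]. Kawamura, Tokunaga and Okada [3] found an example of the second kind that is governed by two order parameters. At zero temperature its chaos disappears when the frustration of the couplings is removed, and they named the phenomenon *frustration-induced chaos*.

Their example is the sequential associative memory model, which stores a cycle of $\alpha N$ random patterns in $N$ units. The couplings are frustrated when $\alpha>0$. The path-integral method gives its stationary states [4] and its transient dynamics [5] in the thermodynamic limit.

Chaos appears in this model when the units are non-monotonic [6]. By iterating the order-parameter equations, ref. [3] found positive Lyapunov exponents at $(\alpha,\theta)=(0.065,1.20)$, with non-zero overlap, and at $(0.01,0.5)$, with zero overlap. Bifurcation diagrams were later computed for finite temperature [7] and analogue units [8], and those of ref. [7] suggest that the chaos extends to $\alpha\to0$. Related chaos has been reported in diluted networks [9], and mean-field theories of non-monotonic and non-reciprocal memories continue to be developed [10]. To our knowledge, however, no chaotic attractor of this model has been proved to exist. Numerical iteration cannot distinguish one from a stable cycle of long period, and it cannot reach arbitrarily small $\alpha$.

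This Letter gives a proof, both for the non-retrieval state (Theorem 1) and for a retrieval state at arbitrarily weak frustration (Theorem 2). We then examine which ingredients the chaos needs (Theorem 3 and Proposition 4). We use the theorems of Jakobson and of Benedicks and Carleson [11] in the forms given in refs. [12,13]. The idea of rescaling a return map to the quadratic family is taken from the theory of homoclinic tangencies [14]. All results concern the macroscopic equations of refs. [3,5], which we take as given. No simulation is used. Decimal bounds come from evaluating elementary functions and the error function at a few points.

The network has units $\sigma_i(t)=\pm1$, updated in parallel according to

$$\mathrm{Prob}[\sigma_i(t+1)=\pm1]=\tfrac12\Big[1\pm F\Big(\sum_jJ_{ij}\sigma_j(t)\Big)\Big],\qquad J_{ij}=\frac1N\sum_{\mu=0}^{p-1}\xi_i^{\mu+1}\xi_j^\mu .$$

The $p=\alpha N$ patterns have independent unbiased components $\pm1$, and $\xi^p=\xi^0$. With $\beta=1/T$, the transfer function is

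$$F(h)=\tanh\beta h-\tanh\beta(h-\theta)-\tanh\beta(h+\theta).\tag{1}$$

Let $m$ be the overlap with the pattern due at the current time, and let $v=s^2$ be the variance of the crosstalk noise, written $\alpha R(t,t)$ in ref. [3]. The macroscopic state equations are the map

$$\Psi(m,v)=(M,\ \alpha+U^2),\qquad M=\int Dz\,F(m+sz),\qquad U=\int Dz\,zF(m+sz),\tag{2}$$

where $Dz=\phi(z)dz$ is the standard Gaussian measure. The network starts from $v(0)=\alpha$. At $T=0$, with $H(k)=\int_k^\infty Dz$,

$$\begin{aligned}M&=1-2H\Big(\frac ms\Big)-2H\Big(\frac{\theta-m}s\Big)+2H\Big(\frac{\theta+m}s\Big),\\ U&=2\phi\Big(\frac ms\Big)-2\phi\Big(\frac{\theta-m}s\Big)-2\phi\Big(\frac{\theta+m}s\Big).\end{aligned}\tag{3}$$

For any odd $F$ with $|F|\le1$, the functions $M$ and $U$ are analytic for $v>0$, and are respectively odd and even in $m$. They satisfy

$$\partial_mM=U/s,\qquad U^2\le2/\pi .\tag{4}$$

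Thus $\Psi$ takes values in the phase space $X=[-1,1]\times[\alpha,\alpha+2/\pi]$. On $m=0$ its Jacobian is $2U^2\partial_vU/s$, which is not identically zero in any case treated below. By analyticity, $\Psi$ maps sets of positive area to sets of positive area.

By a *strange attractor* we mean an ergodic invariant probability measure that has a positive Lyapunov exponent, is absolutely continuous along unstable manifolds, and gives the time averages for a set of initial points of positive area. In other words, it is a physical Sinai–Ruelle–Bowen measure. An interval map $f$ is *Collet–Eckmann* (CE) if $\liminf n^{-1}\ln|Df^n(f(c))|>0$ at each critical point $c$. We use three known results.

**(A)** [15] Let an interval map have negative Schwarzian derivative. Then the modulus of the derivative of an iterate has no positive interior local minimum, and every non-repelling cycle attracts a critical point or an endpoint. Suppose also that the map is unimodal and CE, with a non-degenerate critical point and only repelling cycles. Then it has an absolutely continuous ergodic invariant probability measure with positive exponent, which describes almost every orbit.

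**(B)** [12] Let $f_r$ be an analytic family of interval maps with non-degenerate interior critical points. Suppose that $f=f_{r_*}$ has only repelling cycles and that, at each critical point $c$,

$$\sum_{j\ge0}\frac1{|Df^j(f(c))|}<\infty,\qquad \sum_{j\ge0}\frac{(\partial_rf)(f^j(c))}{Df^j(f(c))}\ne0 .\tag{5}$$

Then $r_*$ is a Lebesgue density point of the parameters for which $f_r$ is CE and $f_r^n(c)$ stays at distance at least $\mathrm{const}\cdot n^{-2}$ from the critical points.

**(C)** [13] There are $a_0\in(-2,3)$ and $b>0$ such that, if $B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $b$, then

$$(x,y)\mapsto(x^2+a,\,0)+B(x,y,a)\tag{6}$$

has a strange attractor for more than half, in measure, of the values $a\in[-2,a_0]$. The map need not be invertible.

We begin with the invariant line $m=0$, on which retrieval has failed.

**Theorem 1.** *Let $T=0$ and $0<\alpha\le0.075$. The line $m=0$ attracts a neighbourhood of itself in $X$ exponentially fast. Some $\theta_*\in(1/2,1)$ is a Lebesgue density point of the set of $\theta$ for which both of the following hold.*

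*(a) Almost every orbit on the line is described by one absolutely continuous ergodic measure with positive Lyapunov exponent.*

*(b) The orbit of the unbiased initial state $(0,\alpha)$ satisfies $\liminf t^{-1}\ln|\partial v(t)/\partial v(0)|>0$.*

*Proof.* Put $\varepsilon=\pi\alpha/2<0.118$ and $k=m/s$. By (4) and parity, uniformly in $X$,

$$k(t+1)^2=k(t)^2\Big[\frac{U(0,v)^2}{\alpha+U(0,v)^2}+O(k(t)^2)\Big]\le k(t)^2\Big[\frac1{1+\varepsilon}+O(k(t)^2)\Big].$$

This proves the attraction.

On the line, write $v=\alpha+2w^2/\pi$ and $r=\theta^2/(2\alpha)$. The dynamics becomes

$$w\mapsto f(w)=1-2\exp\Big(-\frac r{1+w^2/\varepsilon}\Big),\qquad |w|\le1 .\tag{7}$$

This map is even and decreasing in $|w|$, with a non-degenerate maximum at $0$. It is composed of a square, a Möbius map, an exponential and an affine map, so its Schwarzian derivative is negative.

For $r\ge5/2$, let $q$ be the positive fixed point, $c_n=f^n(0)$, and $\Delta(r)=c_2+q$. We show that $\Delta$ has a simple zero. At $r=5/2$ we have $c_1>0.835$ and $c_1^2/\varepsilon>5.9$, so

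$$c_2<1-2e^{-2.5/6.9}<-0.39,\qquad f(0.39)<1-2e^{-2.5/2.28}<0.34 .$$

Hence $q<0.39$ and $\Delta(5/2)<0$. For large $r$ we have $c_2>0$, so $\Delta>0$. Next, $dq/dr=\partial_rf(q)/(1-f'(q))>0$. The derivative $dc_2/dr$ has the sign of $\varepsilon+c_1(c_1-4re^{-r})$, which is positive because $c_1>0.835$ and $4re^{-r}<0.821$. Thus $\Delta'>0$, and $\Delta$ has a unique zero $r_*>5/2$. There the critical orbit is $0\mapsto c_1\mapsto-q\mapsto q$.

At $r_*$, the equations $f(q)=q$ and $f(c_1)=-q$ give

$$\frac{\pi\theta_*^2}4=r_*\varepsilon=(\varepsilon+q^2)\ln\frac2{1-q}=(\varepsilon+c_1^2)\ln\frac2{1+q}.$$

Since $(\varepsilon+\frac14)\ln4>(\varepsilon+1)\ln\frac43$, we must have $q<1/2$. The last expression therefore lies between $0.2$ and $0.78$, which gives $1/2<\theta_*<1$. It also gives $r_*\varepsilon/(1+\varepsilon)>\frac12\ln\frac43$, so $f(1)>1-\sqrt3>-c_1$. For $r$ near $r_*$, every orbit consequently enters the invariant interval $[c_2,c_1]$ within two steps. Applying (A) on this interval shows that any non-repelling cycle attracts the critical orbit.

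The point $q$ is repelling at $r_*$. Indeed, let $w_0\in(q,c_1)$ be the positive zero of $f$. The map $f^2$ has positive derivative on $(0,w_0)$ and sends $0,q,w_0$ to $-q,q,c_1$. Its mean slope exceeds one on each side of $q$, so (A) gives $|\lambda|>1$ for $\lambda=f'(q)$. It follows that all cycles are repelling and that the first series in (5) converges.

For $n\ge3$, the evenness of $f$ gives, at $r_*$,

$$\frac d{dr}(c_n-q)=-\lambda^{n-2}\Delta',\qquad Df^{n-1}(c_1)=-\lambda^{n-2}f'(c_1).$$

The partial sums of the second series in (5) are $(dc_n/dr)/Df^{n-1}(c_1)$. They converge to $\Delta'/f'(c_1)\ne0$, so (B) applies.

At the resulting parameters near $r_*$, the CE property excludes non-repelling cycles, and (A) gives (a). Finally, $\partial v(t)/\partial v(0)$ is a non-zero constant times $c_t\,Df^{t-1}(c_1)$, and $|c_t|\ge\mathrm{const}\cdot t^{-2}$. This gives (b). ∎

We now leave the invariant line. Suppose that a pattern has been retrieved almost perfectly, that $v\approx\alpha$, and that $\theta-1$ is of order $\sqrt\alpha$. Then $u=(\theta-m)/s$ is of order one, and even a very weak crosstalk noise reverses a finite fraction of the units. By (3), the next state lies close to the curve

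$$m=1-2H(u),\qquad s=2\phi(u).\tag{8}$$

Let $\mu(u)$ and $Y(u)$ be the values of $M$ and $U$ on this curve, at $\theta=1$ and $T=0$. Near a zero of $Y$ the noise collapses at the following step. If $\mu$ is positive there, one more step restores the retrieval. The next lemma supplies such a zero.

**Lemma 1.** *There is $u_*\in(0.5,0.6)$ with $Y(u_*)=0$, $Y'(u_*)<0$ and $0<\mu(u_*)<1/5$.*

*Proof.* Along (8), put $\tau=s^{-2}=\frac\pi2e^{u^2}$. Then

$$Y=2\phi(m/s)(1-E),\qquad E=e^{\tau(m-1/2)}+e^{-\tau(m+1/2)} .$$

The endpoint values, rounded, are

| $u$ | $m$ | $s$ | $\tau$ | $E$ |
|---|---|---|---|---|
| 0.5 | 0.3829 | 0.7041 | 2.0169 | 0.958 |
| 0.6 | 0.4515 | 0.6664 | 2.2515 | 1.014 |

Hence $E=1$ at some $u_*$ in between. The functions $m,s,\tau$ are monotonic on this interval, with $m'=s$ and $\tau'=2u\tau$. Therefore

$$\tau^{-1}e^{\tau(m+1/2)}E'=[s-u(1-2m)]e^{2\tau m}-[s+u(1+2m)]>0.52\times4.6-1.85>0,$$

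which gives $Y'(u_*)<0$.

Let $(m_*,s_*)$ be the point (8) at $u_*$, and hold $s=s_*$ fixed. The function $U=2\phi(m/s_*)[1-2e^{-\tau/2}\cosh\tau m]$ vanishes at $m_*$. On $[0,m_*)$ it is positive and at most $\sqrt{2/\pi}\,(1-2e^{-1.126})<0.29$. By (4),

$$0<\mu(u_*)=\frac1{s_*}\int_0^{m_*}U\,dm<\frac{0.29\times0.452}{0.666}<\frac15 .\qquad∎$$

Set $\mu_*=\mu(u_*)$ and $C=\mu_*/|Y'(u_*)|$. For orientation, $u_*\approx0.58$, $m_*\approx0.44$ and $\mu_*\approx0.11$.

**Theorem 2.** *There are $\alpha_0,c_*>0$ with the following property. For each $\alpha\in(0,\alpha_0)$ there is $T_0(\alpha)>0$ such that (a) and (b) hold for every $0\le T<T_0(\alpha)$. Here $L=\ln(1/\alpha)$.*

*(a) The map $\Psi$ has a strange attractor for a set of $\theta$ of measure at least $c_*\sqrt\alpha/L^2$, located at*

$$\theta=1+\sqrt\alpha\,\big[u_*-CL^{-1/2}+O(L^{-1})\big].\tag{9}$$

*On the attractor the overlap passes cyclically through the positive values*

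$$1-O(\sqrt\alpha),\qquad m_*+O(L^{-1/2}),\qquad \mu_*+O(L^{-1/2}).\tag{10}$$

*(b) For all $\theta$ in an interval of length at least $c_*\sqrt\alpha/L^2$, also located at (9), the topological entropy of $\Psi$ is at least $\frac13\ln2$. This bound is realised by orbits that start from $v(0)=\alpha$ and obey (10).*

The proof uses a local form of (C).

**Lemma 2.** *Let $\theta$ be a function of $a\in[-4,4]$. Suppose that an iterate $\Psi^\ell$ has the form (6) in smooth coordinates $(x,y)\in[-4,4]^2$, which may depend on $a$. If the $C^2$ norm of $B$ on $[-4,4]^3$ is below an absolute constant, then $\Psi$ has a strange attractor for more than half of the values $a\in[-2,a_0]$. The attractor is carried by the square and its first $\ell-1$ images.*

*Proof.* Choose a diffeomorphism $\chi:\mathbb R\to(-4,4)$ with bounded first and second derivatives that is the identity on $[-3,3]$. Apply (C) to $B(\chi(x),\chi(y),\chi(a))$.

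Under this extended map, all points with $|x|\ge3$ escape to infinity, and every image has $|y|<1$. The invariant measure therefore lies where the extension agrees with $\Psi^\ell$. If $(x,y)$ is in its basin, the $\Psi^\ell$-orbit of $(x,\chi(y))$ coincides with the extended orbit of $(x,y)$ from the first iterate onwards. So the basin under $\Psi^\ell$ has positive area.

Averaging the measure over $\ell$ steps gives the attractor of $\Psi$. The image of its basin under $\Psi$ lies in $X$ and still has positive area. ∎

*Proof of Theorem 2.* We take $T=0$ until the last step.

*Step 1: the scale.* By Lemma 1, the function $K=\mu/Y$ equals $C/(u_*-u)$ plus a function holomorphic near $u_*$. For large $\kappa$, let $u_c$ be the solution of $K(u_c)=\kappa$ near $u_*$. Then

$$u_c=u_*-\frac C\kappa+O(\kappa^{-2}),\qquad K'(u)=\frac{\kappa^2}C\big[1+O(\kappa^{-1})\big]\quad\text{for }|u-u_c|=O(\kappa^{-4}).\tag{11}$$

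We parametrise the loading rate by

$$\alpha=4\phi(\kappa)^2(\kappa^2u_c^2-1).\tag{12}$$

The right-hand side is continuous, positive and tends to zero, so every small $\alpha$ is obtained from some large $\kappa$. Moreover, $\kappa^2=L+O(\ln L)$ and $\alpha\ge e^{-\kappa^2}$. Every positive power of $\alpha$ is negligible compared with any power of $1/\kappa$.

*Step 2: the fold.* Write $\theta=1+\omega\sqrt\alpha$, and define

$$\eta(k)=\frac{2\phi(k)}{\sqrt\alpha},\qquad D(k)=\sqrt{1+\eta(k)^2},\qquad W_\omega(k)=\frac{\omega+2H(k)/\sqrt\alpha}{D(k)} .$$

Step 3 will show that three iterations send $u$ to $W_\omega(K(u))$, up to a negligible error. Differentiation gives

$$W_\omega'=\frac{\eta}{D^2}\,(k\eta W_\omega-D).$$

Choose $\omega_c$ so that $W_{\omega_c}(\kappa)=u_c$. Equation (12) says that $D(\kappa)=\kappa\eta(\kappa)u_c$, and that $\eta(\kappa)=O(\kappa^{-1})$. Hence

$$W_{\omega_c}'(\kappa)=0,\qquad W_{\omega_c}''(\kappa)=\frac\eta{D^3}\Big(\frac{D^2}\kappa-\kappa\Big)=-\frac1{u_*}+O(\kappa^{-1}).$$

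On the complex disc $|k-\kappa|\le1/\kappa$ we have $\phi(k)=O(\phi(\kappa))$ and $H(k)=O(\phi(\kappa)/\kappa)$. On this disc, therefore, $D=1+O(\kappa^{-2})$ and $W_\omega=\omega+O(\kappa^{-2})$ for bounded $\omega$. In particular, $\omega_c=u_c+O(\kappa^{-2})$. Cauchy's estimate gives $W_{\omega_c}'''=O(\kappa)$ on the disc of half the radius. Since $\partial_\omega W_\omega=1/D$, we obtain

$$W_\omega(k)=u_c+(\omega-\omega_c)-\frac{(k-\kappa)^2}{2u_*}+O(\kappa^{-5})\tag{13}$$

whenever $k-\kappa=O(\kappa^{-2})$ and $\omega-\omega_c=O(\kappa^{-4})$.

*Step 3: three iterations.* Put $\delta=2u_*C^2\kappa^{-4}$, and introduce $(x,y,a)$ by

$$u=\frac{\theta-m}{\sqrt v}=u_c-\delta x,\qquad v=\alpha\Big(1+\frac y{10}\Big),\qquad\omega=\omega_c-\delta a .\tag{14}$$

We allow complex values with $|x|,|y|,|a|\le5$ and use principal square roots. All estimates below are uniform on this polydisc. For $\mathrm{Re}\,\zeta\ge0$, the formula $H(\zeta)=\int_0^\infty\phi(\zeta+z)dz$ shows that

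$$|\phi(\zeta)|,\ |H(\zeta)|\le e^{-\mathrm{Re}(\zeta^2)/2}.\tag{15}$$

Write $(m_j,v_j)=\Psi^j(m,v)$ and $s_j=\sqrt{v_j}$.

In the first iteration, $m=1+O(\sqrt\alpha)$ and $\mathrm{Re}(1/v)\ge2/(3\alpha)$. By (15), the terms of (3) with arguments $m/s$ and $(\theta+m)/s$ are $O(e^{-1/(4\alpha)})$. Thus

$$m_1=1-2H(u)+O(\alpha),\qquad s_1=2\phi(u)+O(\alpha).$$

In the second iteration, $M$ and $U$ are holomorphic in a fixed neighbourhood of $(m,s,\theta)=(m_*,s_*,1)$. Hence $m_2=\mu(u)+O(\sqrt\alpha)$ and $v_2=\alpha+[Y(u)+O(\sqrt\alpha)]^2$. Since $Y(u)=(\mu_*+o(1))/\kappa$, it follows that $s_2=Y(u)+O(\sqrt\alpha)$. By (11),

$$k:=\frac{m_2}{s_2}=K(u)+O(\kappa^2\sqrt\alpha)=\kappa-\frac{\kappa^2\delta}Cx+O(\kappa^{-3}).\tag{16}$$

In the third iteration,

$$\frac{\theta\mp m_2}{s_2}=\kappa\Big[\frac{1\mp\mu_*}{\mu_*}+o(1)\Big],$$

and $(1\mp\mu_*)/\mu_*>4$ by Lemma 1. By (15), the terms with these arguments are $O(e^{-4\kappa^2})=O(\alpha^4)$. Therefore

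$$m_3=1-2H(k)+O(\alpha^4),\qquad v_3=\alpha D(k)^2+O(\alpha^4),\qquad \frac{\theta-m_3}{s_3}=W_\omega(k)+O(\alpha).$$

By (13), (16) and the choice of $\delta$, the last quantity equals $u_c-\delta(x^2+a)+O(\kappa^{-5})$. Also $v_3/\alpha=1+O(\kappa^{-2})$. In the coordinates (14), we have shown that

$$\Psi^3:\ (x,y)\mapsto(x^2+a,\,0)+B(x,y,a),\qquad B=O(\kappa^{-1}).\tag{17}$$

The remainder is holomorphic on the polydisc and real at real points. Cauchy's estimate bounds its $C^2$ norm on $[-4,4]^3$ by $O(\kappa^{-1})$.

*Step 4: the attractor and the entropy.* Lemma 2 now applies for large $\kappa$. Since $|d\theta/da|=\delta\sqrt\alpha$, it gives the measure bound in (a). Equation (9) follows from (11) and $\omega=u_c+O(\kappa^{-2})$. Equation (10) follows from the estimates of $m$, $m_1$ and $m_2$.

For (b), take $a\in[-4,-3]$ and $\kappa$ so large that $|B|<0.1$. Consider the rectangles

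$$S_\pm=\{0.5\le\pm x\le2.6,\ |y|\le1\}.$$

The map (17) sends their inner edges into $x<-2.6$ and their outer edges into $x>2.6$, and it keeps $|y|<1$. The image of any curve joining the inner and outer edges of either rectangle therefore contains such a curve in each rectangle. By taking nested subarcs, we find that every sequence of signs is the itinerary of a point on $y=0$, that is, on $v=\alpha$.

These points are admissible initial states. Indeed, $1-m=\sqrt\alpha\,[u_c-\omega_c+O(\kappa^{-4})]$, and

$$u_c-\omega_c=\frac{2H(\kappa)}{\sqrt\alpha}-u_c\,[D(\kappa)-1]=\frac{1+o(1)}{2u_*\kappa^2}>0 .$$

We thus have $2^n$ uniformly separated orbits of length $3n$ in $X$, which proves (b).

*Step 5: positive temperature.* The function $\tanh\beta h$ is the average of $\mathrm{sgn}(h+T\zeta)$ over the density $\frac12\mathrm{sech}^2\zeta$. So $M$ and $U$ at temperature $T$ are the averages of (3) with $m$ replaced by $m+T\zeta$. Each derivative of (3) is bounded for $v\ge\alpha/2$. At fixed $\alpha$, the remainder $B$ therefore changes by $O(T)$ in $C^2$, and Step 4 remains valid for small $T$. ∎

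We next discuss what produces the chaos. At $\alpha=T=0$, the overlap obeys $m\mapsto F(m)\in\{0,\pm1\}$, so there is no chaos [3] and the entropy is zero. Theorem 2 shows that the largest entropy of retrieval orbits, over all $\theta$, jumps to at least $\frac13\ln2$ as soon as $\alpha$ becomes positive. Both constructions above rely on a zero of the response $U$. On the line $m=0$, a simple zero is sufficient, whatever the shape of the transfer function.

**Theorem 3.** *Replace (1) by $F(h)=F_1(h/\theta)$, where $F_1$ is odd and measurable and $|F_1|\le1$. Suppose that $\int Dz\,zF_1(z\sqrt{\hat v})$ has a simple zero $\hat v_0>0$. Then, for every sufficiently small $\alpha>0$, the map (2) has a strange attractor on $m=0$ for a set of $\theta=\sqrt{\alpha/\hat v_0}\,[1+O(\alpha)]$ of measure at least $\mathrm{const}\cdot\alpha^{3/2}$.*

*Proof.* Let $M_1,U_1$ be the integrals in (2) for $F_1$. In the variables $\hat m=m/\theta$ and $\hat v=v/\theta^2$, the map is

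$$(\hat m,\hat v)\mapsto\big(M_1/\theta,\ (\alpha+U_1^2)/\theta^2\big).$$

Put $g=\partial_{\hat v}U_1(0,\hat v_0)\ne0$ and $\rho=\alpha/\hat v_0$, and set

$$\hat v=\hat v_0+\frac{\rho x}{g^2},\qquad\hat m=\rho y,\qquad\frac1{\theta^2}=\frac1\rho\Big(1+\frac{\rho a}{g^2\hat v_0}\Big).$$

On the complex polydisc $|x|,|y|,|a|\le5$, parity gives $U_1=\rho x/g+O(\rho^2)$. Then (4) gives $M_1=O(\rho^2|y|)$. The map becomes

$$(x,y)\mapsto\big(x^2+a+O(\rho),\ O(\sqrt\rho\,|y|)\big).$$

Cauchy's estimate and Lemma 2 give the attractor, which lies on $y=0$ because $|y|$ is contracted. Finally, $|d\theta/da|$ is of order $\alpha^{3/2}$. ∎

For (1) at $T=0$, this gives a further chaotic window near $\theta=\sqrt{2\alpha\ln2}$. By contrast, if $F$ is odd and non-decreasing, then $U(0,v)=2\int_0^\infty Dz\,zF(z\sqrt v)$ is non-negative and non-decreasing in $v$. The map on the line is then monotonic, and all its orbits converge.

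The absence of chaos at $\alpha=0$ is stated again in the finite-temperature study [7]. It does not hold at small $T>0$.

**Proposition 4.** *For every sufficiently small $T>0$, the unfrustrated dynamics $m\mapsto F(m)$ on $[-1,1]$, with $F$ given by (1), is CE for a set of $\theta$ of positive measure.*

*Proof.* Take $\theta\in[1/2,3/2]$, and put $d=2\,\mathrm{sech}^2\beta\theta<1$ and $w=\tanh\beta\theta\,\tanh\beta m$. Then $F=P(w)/\tanh\beta\theta$, where $P(w)=w-d\,w/(1-w^2)$. The Schwarzian derivative of $P$ is

$$-\frac{6d\,(1-d+6w^2+w^4)}{(1-w^2)^4P'(w)^2}<0 .$$

That of $\tanh$ is also negative, and hence so is that of $F$. The function $F$ has two critical points $\pm c$, both non-degenerate, and zeros $0,\pm h_0$, where $\cosh\beta h_0=\sinh\beta\theta$. Thus $dh_0/d\theta>1$, and $h_0=\theta+o(1)$ as $T\to0$.

The equation $F'(c)=0$ implies $\mathrm{sech}^2\beta c>\mathrm{sech}^2\beta(\theta-c)$, so $c<\theta/2$. Consequently,

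$$0<\partial_\theta F(c)<\beta\,\mathrm{sech}^2(\beta\theta/2)=o(1),\qquad 1\ge F(c)\ge F(\theta/2)=1-O(e^{-\beta\theta}).$$

It follows that $F(c)-h_0$ has a simple zero at some $\theta=1+o(1)$. At this parameter the critical orbits are $\pm c\mapsto\pm h_0\mapsto0$, and $F'(0)=\beta(1-d)>1$.

Since $1-h_0=O(e^{-\beta\theta})$ and $|F'|\le3\beta$, we have $F(1)=o(1)$. So $F$ maps $[-1,1]$ onto $[-h_0,h_0]$, whose endpoints are critical values. By (A), all cycles are repelling. The first series in (5) converges, and the second equals $\pm\frac{d}{d\theta}[F(c)-h_0]\ne0$. Result (B) completes the proof. ∎

This thermal chaos has a different origin from the frustration-induced one. For $\alpha>0$, equations (2) and (4) give, along every orbit,

$$\prod_{t=0}^{n-1}\big(\partial_mM\big)^2=\frac{v(n)}{v(0)}\prod_{t=1}^n\Big(1-\frac\alpha{v(t)}\Big),$$

which decays exponentially. In the frustrated model the overlap alone therefore cannot amplify perturbations, and any instability must pass through the variance. The variance also behaves differently from that in the random network of ref. [2], where it vanishes with the variance of the couplings. Here the term $U^2$ in (2) carries no factor of $\alpha$. On the attractor of Theorem 2, it raises $v$ from order $\alpha$ to order one in a single step.

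To summarise, we have proved that the macroscopic equations of the non-monotonic sequential associative memory model are chaotic at arbitrarily weak frustration, on parameter sets of positive measure. For the non-retrieval state the proof covers all $0<\alpha\le0.075$. For retrieval it gives a strange attractor that recovers every third pattern almost perfectly, together with its location in parameter space. The constant $\alpha_0$ is not explicit, and the basin is shown only to have positive area. We do not claim that this attractor continues to the one observed at $(\alpha,\theta)=(0.065,1.20)$ in ref. [3]. That question and the effect of finite $N$ are not treated here.

**References**

[1] K. Kaneko, Phys. Rev. Lett. **63** (1989) 219; T. Shibata and K. Kaneko, Phys. Rev. Lett. **81** (1998) 4116.

[2] H. Sompolinsky, A. Crisanti and H. J. Sommers, Phys. Rev. Lett. **61** (1988) 259.

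[3] M. Kawamura, R. Tokunaga and M. Okada, Europhys. Lett. **62** (2003) 657; cond-mat/0205471.

[4] A. Düring, A. C. C. Coolen and D. Sherrington, J. Phys. A **31** (1998) 8607; K. Katayama and T. Horiguchi, J. Phys. Soc. Jpn. **70** (2001) 1300.

[5] M. Kawamura and M. Okada, J. Phys. A **35** (2002) 253.

[6] M. Morita, Neural Networks **6** (1993) 115.

[7] M. Kawamura, R. Tokunaga and M. Okada, Phys. Rev. E **70** (2004) 046210.

[8] K. Hashiguchi and M. Kawamura, IEICE Trans. **J89-D** (2006) 2123 (in Japanese).

[9] D. Caroppo, M. Mannarelli, G. Nardulli and S. Stramaglia, cond-mat/9905438; M. S. Mainieri and R. Erichsen Jr., cond-mat/0202097.

[10] Y. Kabashima and K. Mimura, J. Stat. Mech. (2026) 014002; M. Aguilera and D. De Martino, arXiv:2609.07341.

[11] M. V. Jakobson, Commun. Math. Phys. **81** (1981) 39; M. Benedicks and L. Carleson, Ann. Math. **133** (1991) 73.

[12] B. Gao and W. Shen, *Summability implies Collet–Eckmann almost surely*, Ergodic Theory Dynam. Systems **34** (2014); arXiv:1111.3720, Main Theorem. The second condition in (5) is due to M. Tsujii, Invent. Math. **111** (1993) 113.

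[13] P. Berger, *Abundance of non-uniformly hyperbolic Hénon-like endomorphisms*, Astérisque **410** (2019); arXiv:0903.1473, Main Theorem and Introduction.

[14] L. Mora and M. Viana, Acta Math. **171** (1993) 1.

[15] D. Singer, SIAM J. Appl. Math. **35** (1978) 260; G. Keller, Ergodic Theory Dynam. Systems **10** (1990) 717; W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Sect. II.6 and Chap. V.
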